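# The sharp threshold for transitive closure in a polluted environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravner and Kolesnik showed that polluted transitive closure on a connected bounded-degree graph with $n$ vertices has its transition between $c/\sqrt{\log n}$ and $C\log\log n/\sqrt{\log n}$. We prove that the transition is sharp and locate it. It occurs at $\sqrt{\log\log n/\log n}$ for oriented open edges, and at $\sqrt{\log\log n/(2\log n)}$ for unoriented open edges. The threshold is the same for all connected initial graphs of maximum degree $(\log n)^{o(1)}$, and this degree range is optimal. In particular, we prove their conjectures on the order and sharpness of the threshold for the path.

## 1. Introduction

Let $G_0=(V,E_0)$ be a deterministic connected unoriented graph on $n$ vertices. We consider two models.

- In the **oriented model**, an edge $xy$ is an ordered pair of distinct vertices, and $E_0$ contains both orientations of each edge of $G_0$. Put $\kappa=2$.
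- In the **unoriented model**, $xy$ and $yx$ are identified. Put $\kappa=1$.

Each edge is *open* independently with probability $p$. (The state of the edges of $E_0$ is irrelevant.) The dynamics are
$$E_{t+1}=E_t\cup\{xy\text{ open}: xz,\,zy\in E_t\text{ for some }z\}.$$
An edge is *occupied* if it lies in some $E_t$. Its *length* is the $G_0$-distance between its ends. *Saturation* is the event that every open edge is occupied. As in [1], $p_c$ is the infimum of those $p$ such that saturation has probability at least $1/2$ at every density $p'\ge p$.

### Previous results

Gravner and Kolesnik [1, Theorem 1.1] proved the following for $G_0$ of bounded degree and any $\alpha>0$. If $p<c/\sqrt{\log n}$, then asymptotically almost surely (a.a.s.) no occupied edge is longer than $\alpha\log n$. If $p>C\log\log n/\sqrt{\log n}$, then saturation occurs a.a.s. For the path in the unoriented model, they conjectured that $p_c=\Theta(\sqrt{\log\log n/\log n})$ and that the threshold is sharp [1, Conjecture 6.3 and the discussion after Conjecture 6.4].

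To my knowledge, neither bound has been improved. Later work treats related models: the one-directional Catalan case [2], activation of $G(n,p)$ by one of its own spanning trees [3], and unpolluted clique percolation [4].

### New results

Put
$$p_*=\sqrt{\frac{\kappa\log\log n}{2\log n}}.$$

**Theorem 1.** *Fix $\varepsilon>0$. In both models the following hold.*

*(a) If $G_0$ has maximum degree $(\log n)^{o(1)}$ and $p\le(1-\varepsilon)p_*$, then a.a.s. every occupied edge has length at most $50\log n/\log\log n$. In particular, only $n^{1+o(1)}$ edges are occupied.*

*(b) If $p\ge(1+\varepsilon)p_*$, then saturation occurs a.a.s., whatever the degrees of $G_0$.*

*Hence $p_c=(1+o(1))p_*$ for every connected $G_0$ of maximum degree $(\log n)^{o(1)}$.*

This improves each bound of [1, Theorem 1.1] by a factor of order $\sqrt{\log\log n}$, and the two new bounds agree including the constant. The degree hypothesis cannot be relaxed to any fixed power of $\log n$.

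**Theorem 2.** *For each fixed $0<\alpha<1/2$ there are connected graphs of maximum degree at most $(\log n)^\alpha$ with $p_c\le(\sqrt{1-2\alpha/\kappa}+o(1))\,p_*$.*

### Method

A connected set of $m$ vertices, one of which has open edges to and from all the others, saturates itself. This has probability about $p^{\kappa m}$. Further growth becomes cheap once $mp^2>1$, when neighbourhoods inside the set have giant components. The equation $np^{\kappa/p^2}=1$ gives $p\sim p_*$.

This nucleus, and the spreading of edges through neighbourhoods, come from [1]. That paper also suggests that giant components should suffice. Section 3 carries this out.

The main new ingredient is the lower bound, which must exclude every cheaper mechanism. We control the product of all occupied degrees by a product of martingales, one for each vertex and direction. Their weights come from a superharmonic function that depends on the random graph. There are few enough possible functions to take a union bound over them.

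### Conventions

A set of vertices is *connected* if it induces a connected subgraph of $G_0$. We write $N^\pm_H$ and $d^\pm_H$ for out- and in-neighbourhoods and degrees in a graph $H$. The two signs coincide in the unoriented model.

We use the Chernoff, Bernstein and Hoeffding bounds, the maximal inequality for nonnegative martingales, and Harris's inequality (increasing events in a product space are positively correlated).

## 2. The lower bound

**Proposition 3.** *There are absolute constants $C,p_0>0$ with the following property. Let $p\le p_0$ and $\ell=\log(1/p)$, and let $G_0$ have maximum degree at most $D\le p^{-1/2}$. Then*
$$\mathbb P(\text{some occupied edge has length}\ge 20p^{-2})\le n\exp\big(-p^{-2}[\kappa\ell-C\log(D\ell)]\big).$$

*Proof of Theorem 1(a).* By monotonicity, assume $\varepsilon\le 1/10$ and $p=(1-\varepsilon)p_*$. Then $\log(D\ell)=o(\ell)$ and $\kappa\ell p^{-2}\sim(1-\varepsilon)^{-2}\log n$, so the bound tends to $0$. Also $20p^{-2}\le50\log n/\log\log n$, and balls of this radius contain $n^{o(1)}$ vertices. ∎

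In the rest of this section, $p$ is sufficiently small and all implied constants are absolute.

### 2.1 Witnesses

Call a connected set $K$ a *witness* if $20p^{-2}\le|K|\le40p^{-2}$ and the process restricted to $K$ has the following property. There are $|K|-2$ distinct vertices $z$, with associated distinct edges $x_zy_z$, such that $x_zy_z$ becomes occupied strictly later than both $x_zz$ and $zy_z$.

The next lemma is an Aizenman–Lebowitz argument [5], as in [1].

**Lemma 4.** *If some occupied edge has length at least $20p^{-2}$, then a witness exists.*

*Proof.* For each occupied $xy\notin E_0$, choose one *pivot* $z$ such that the *parents* $xz,zy$ are occupied strictly earlier than $xy$. The *ancestors* of an occupied edge $e$ are $e$, its parents, their parents, and so on. Let $K(e)$ be the set of their endpoints. Induction on the occupation time gives three facts:

- $K(e)$ is connected.
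- Every vertex of $K(e)$, other than the ends of $e$, is the pivot of an ancestor of $e$.
- Restricting the process to a set containing $K(e)$ does not change the occupation time of any ancestor of $e$.

By the first fact, some $e$ has $|K(e)|\ge20p^{-2}$. Take an earliest such $e$. Since $K(e)$ is the union of the sets of its two parents, $|K(e)|\le40p^{-2}$. Distinct pivots belong to distinct edges, so $K(e)$ is a witness. ∎

### 2.2 The degree product

Fix a connected set $K$ of size $k\in[20p^{-2},40p^{-2}]$, and put
$$\delta=\ell^{-1},\qquad\gamma=\ell^{-2},\qquad h=\lfloor\gamma^2/p\rfloor,\qquad m=(1-3\delta)p^{-2}.$$

We run the process on $K$ by queries, starting from $H_0=G_0[K]$. At the start of each round, list the unqueried edges $xy\notin E_0$ for which the current graph contains a path $xzy$. Query them one at a time in a fixed order, adding those that are open.

Round $t$ adds exactly the edges occupied at time $t$ in the restricted process. Given the past, each query succeeds with probability $p$. Let $H_i$ be the graph after $i$ queries.

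Each $v\in K$ has *ports* $(v,+)$ and $(v,-)$, of degrees $d_H^+(v)$ and $d_H^-(v)$. In the unoriented model these two ports are identified. Thus there are $\kappa k$ ports, each of degree at least $1$ in $H_0$. Define
$$\Pi(H)=\prod_{\text{ports }a}\min\{d_H(a),h\},\qquad \tau=\min\{i:\Pi(H_i)\ge h^{\kappa m}\},$$
with $\tau=\infty$ if there is no such $i$.

**Lemma 5.** $\mathbb P(K\text{ is a witness and }\tau=\infty)\le p^{3/p^2}$.

*Proof.* Call a query $xy$ *thin* if, when it is made, there is a path $xzy$ such that both current degrees of $z$ are below $p^{-1/4}$. Whether a query is thin is known before its outcome. Neighbourhoods only grow, so each $z$ accounts for at most $p^{-1/2}$ thin queries. Hence the number of successful thin queries is dominated by a binomial variable of mean at most $kp^{1/2}\le 40p^{-3/2}$.

If $\tau=\infty$, the final graph has $\Pi<p^{-2/p^2}$. So at most $8p^{-2}$ ports ever reach degree $p^{-1/4}$. If $K$ is also a witness, at least $k-2-8p^{-2}\ge10p^{-2}$ of the edges $x_zy_z$ are successful thin queries. This has probability at most $(4ep^{1/2})^{10/p^2}\le p^{3/p^2}$. ∎

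It remains to bound $\mathbb P(\tau<\infty)$.

### 2.3 A superharmonic function

Let $G$ be the graph of all open or initial edges in $K$. For $S\subseteq K$, call $y\in K$ *$S$-irregular* if
$$|N_G^-(y)\cap S|>p|S|+\gamma/p.$$
Let $\mathcal R$ be the event that the following hold, both for $G$ and for its reversal:

- **(R1)** For every $S\subseteq K$, at most $\ell^6/p$ vertices are $S$-irregular.
- **(R2)** Every $X\subseteq K$ with $|X|\le3\ell^6/p$ has $\sum_{y\in X}d_G^-(y)\le\ell^7p^{-2}$.

**Lemma 6.** $\mathbb P(\mathcal R^c)\le p^{3/p^2}$.

*Proof.* For fixed $S,X\subseteq K$, let
$$Z=\sum_{y\in X}|\{z\in S:zy\text{ is open}\}|.$$
This is a sum of independent variables with values in $[0,2]$. Its mean is at most $p|S||X|\le40|X|/p$. The initial edges add at most $D\le\gamma/(2p)$ to any degree.

If (R1) fails, there are $S$ and $X$ with $|X|=\lceil\ell^6/p\rceil$ and $Z\ge\mathbb EZ+\gamma|X|/(2p)$. For fixed $S,X$, Bernstein's inequality bounds the probability of this by
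$$\exp(-\Omega(\gamma^2|X|/p))=\exp(-\Omega(\ell^2p^{-2})).$$

If (R2) fails for $X$, take $S=K$. Then $Z\ge\ell^7p^{-2}/2$, while $\mathbb EZ=O(\ell^6p^{-2})$. This has probability $\exp(-\Omega(\ell^7p^{-2}))$.

There are only $4^k=\exp(O(p^{-2}))$ choices of $(S,X)$, so a union bound finishes the proof. ∎

A *potential* is a pair of functions $\phi^+,\phi^-:K\to\{1,\dots,h\}$, each with sum at most $\ell^7k$. In the unoriented model we require $\phi^+=\phi^-$. The number of potentials is at most
$$\binom{\lfloor\ell^7k\rfloor}{k}^2\le(e\ell^7)^{2k}.\tag{1}$$
A potential *controls* a graph $H$ on $K$ if, for each sign,
$$p\sum_{y\in N_H^\pm(z)}\phi^\pm(y)\le(1-\delta)\phi^\pm(z)\qquad\text{whenever }\phi^\pm(z)<h.\tag{2}$$
It then controls every subgraph of $H$.

**Lemma 7.** *On $\mathcal R$, every graph $H$ with $H_0\subseteq H\subseteq G$ and $\Pi(H)<h^{\kappa m}$ is controlled by some potential.*

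*Proof.* We construct $\phi=\phi^+$. Reversing all edges gives $\phi^-$. Degrees and neighbourhoods refer to $H$.

*Step 1: an auxiliary weight.* Let
$$A=\{z:d^+(z)\ge h\},\qquad B=\{z:d^-(z)\ge h\},\qquad S=A\cap B,$$
$$Y=\{y:|N^-(y)\setminus A|\ge\gamma/p\}.$$
The bound on $\Pi(H)$ gives $|S|<m$. Counting the edges that start outside $A$ gives $|Y|\gamma/p\le kh$, so $|Y|\le\gamma k$. Also $Y\subseteq B$.

Let $X$ be the set of vertices that are irregular for $K$, $S$ or $Y$. By (R1), $|X|\le3\ell^6/p$. For $y\notin X$,
$$p\,d^-(y)\le41,\qquad p|N^-(y)\cap S|\le1-3\delta+\gamma,\qquad p|N^-(y)\cap Y|\le41\gamma.\tag{3}$$

Put $w=\gamma+\mathbf 1_B+50\cdot\mathbf 1_Y$, so that $\gamma\le w\le52$. We claim that
$$\Sigma(y):=p\sum_{z\in N^-(y)}w(z)\le(1-2\delta)w(y)\qquad\text{for all }y\notin X.\tag{4}$$
By (3), $\Sigma(y)\le p|N^-(y)\cap B|+O(\gamma)$. Recall that $\gamma=\delta^2$. There are three cases.

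- If $y\notin B$, then $\Sigma(y)\le52ph\le52\gamma^2\le(1-2\delta)\gamma$.
- If $y\in B\setminus Y$, use $B\subseteq S\cup(K\setminus A)$ to get $\Sigma(y)\le1-3\delta+O(\gamma)\le1-2\delta$.
- If $y\in Y$, then $\Sigma(y)\le41+O(\gamma)\le50(1-2\delta)$.

This proves (4).

*Step 2: the function.* Define a map $F$ on functions $K\to\{1,\dots,h\}$ by $F\phi(z)=h$ for $z\in X$, and
$$F\phi(z)=\min\Big\{h,\ 1+\Big\lfloor\frac p{1-\delta}\sum_{y\in N^+(z)}\phi(y)\Big\rfloor\Big\}\qquad\text{for }z\notin X.$$
The map is monotone, so iterating it from the constant function $1$ reaches a fixed point $\phi$. This $\phi$ satisfies (2).

For $z\notin X$ we also have
$$(1-\delta)\phi(z)\le1+p\sum_{y\in N^+(z)}\phi(y).$$
Multiply by $w(z)$, sum over $z\notin X$, and apply (4):
$$\begin{aligned}(1-\delta)\sum_{z\notin X}w(z)\phi(z)&\le52k+\sum_{y\in K}\phi(y)\Sigma(y)\\&\le52k+(1-2\delta)\sum_{y\notin X}w(y)\phi(y)+52ph\sum_{y\in X}d^-(y).\end{aligned}$$
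By (R2) and $ph\le\ell^{-4}$, the last term is $O(\ell^3k)$. Therefore $\delta\gamma\sum_{z\notin X}\phi(z)=O(\ell^3k)$, that is, $\sum_{z\notin X}\phi(z)=O(\ell^6k)$. Finally, $\sum_{z\in X}\phi(z)=h|X|=O(\ell^2k)$. So the sum of $\phi$ is at most $\ell^7k$. ∎

### 2.4 The product martingale

In the next lemma the potential is deterministic, and we do not condition on $\mathcal R$.

**Lemma 8.** *For each fixed potential,*
$$\mathbb P(1\le\tau<\infty\text{ and the potential controls }H_{\tau-1})\le(D\ell)^{O(k)}h^{-\kappa m}.$$

*Proof.* Stop querying as soon as the current graph is not controlled. On the event in the lemma, query number $\tau$ is still made.

*Step 1: one martingale for each port.* A query $xy$ *meets* two distinct ports: $(x,+)$ with weight $\phi^+(y)$, and $(y,-)$ with weight $\phi^-(x)$. For each port $a=(v,\pm)$ we maintain two numbers, with initial values
$$\Phi_a(0)=\sum_{y\in N^\pm_{H_0}(v)}\phi^\pm(y),\qquad Q_a(0)=0.$$
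The port is *active* while $\Phi_a<h$. When a query meets an active port $a$ with weight $u$, increase $Q_a$ by $pu$, and increase $\Phi_a$ by $u$ if the query succeeds. Inactive ports are never updated.

Suppose query $i+1$ meets an active port $a$. We claim that
$$Q_a(i+1)\le(1-\delta)\Phi_a(i).\tag{5}$$
Take $a=(v,+)$, the other sign being symmetric. Since $a$ is active,
$$\Phi_a(i)=\sum_{z\in N^+_{H_i}(v)}\phi^+(z)<h.$$
So (2) applies in $H_i$ to every $z$ in this sum. Each edge $vy$ among the first $i+1$ queries has $y\in N^+_{H_i}(z)$ for some such $z$, and no edge is queried twice. Summing (2) over $z$ proves (5).

In particular, $Q_a\le(1-\delta)\Phi_a$ at all times. Let $g=\phi^++\phi^-$, and for $a=(v,\pm)$ put
$$M_a=\ell^2g(v)+\Phi_a-Q_a.$$
Then
$$M_a(i)\ge\ell^2g(v)+\delta\Phi_a(i)\ge\delta\min\{d_{H_i}(a),h\}.\tag{6}$$

Let $Z_i=\prod_aM_a(i)$. By (6), $Z_i\ge\delta^{\kappa k}\Pi(H_i)$. The average of $M_a(0)$ over all ports is at most $2\ell^9+D\ell^7$. So the AM–GM inequality gives $Z_0\le(D\ell)^{O(k)}$.

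*Step 2: the drift of the product.* Suppose query $i+1$ is $xy$, and that it meets the ports $a,b$ with weights $u_a,u_b$. Put $r_a=u_a/M_a(i)$ if $a$ is active, and $r_a=0$ otherwise. Define $r_b$ in the same way. If $\xi$ is the indicator of success, then
$$Z_{i+1}=Z_i\,(1+(\xi-p)r_a)(1+(\xi-p)r_b).$$
Hence, given the past, $Z_{i+1}$ has mean $(1+\lambda_i)Z_i$, where $\lambda_i=p(1-p)r_ar_b$.

By (6),
$$r_a\le\frac{g(y)}{\ell^2g(x)},\qquad r_b\le\frac{g(x)}{\ell^2g(y)}.$$
Thus $\min\{r_a,r_b\}\le\ell^{-2}$, and so
$$\lambda_i\le\ell^{-2}(pr_a+pr_b).\tag{7}$$

Now fix a port $a$. Whenever a query meets it while it is active, (5) and (6) give
$$pr_a\le\frac{Q_a(i+1)-Q_a(i)}{1+\delta Q_a(i+1)}.$$
By (5), $Q_a$ never exceeds $h$. So the sum of $pr_a$ over all queries meeting $a$ is at most
$$\int_0^h\frac{dt}{1+\delta t}=\ell\log(1+\delta h)\le\ell^2.$$
Together with (7), this shows that $\sum_i\lambda_i\le\kappa k$ for every outcome.

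*Step 3.* The process $Z_i/\prod_{j<i}(1+\lambda_j)$, held constant after the last query, is a nonnegative martingale starting at $Z_0$. On the event in the lemma it reaches at least $(\delta/e)^{\kappa k}h^{\kappa m}$. The maximal inequality completes the proof. ∎

*Proof of Proposition 3.* We claim that
$$\mathbb P(K\text{ is a witness})\le(D\ell)^{O(k)}h^{-\kappa m}.\tag{8}$$
If $\tau=0$, then $h^{\kappa m}\le\Pi(H_0)\le D^{\kappa k}$, and (8) is trivial. Otherwise, on $\mathcal R\cap\{\tau<\infty\}$, Lemma 7 gives a potential controlling $H_{\tau-1}$. Sum Lemma 8 over all potentials using (1), and add the bounds of Lemmas 5 and 6. Since $p^{3/p^2}\le h^{-\kappa m}$, this proves (8).

Each connected $k$-set is the vertex set of a walk of length $2k-2$, so there are at most $nD^{2k}$ of them. Moreover,
$$\kappa m\log h\ge p^{-2}(\kappa\ell-O(\log\ell)).$$
Lemma 4 and a union bound over $K$, with $k\le40p^{-2}$, give the proposition. ∎

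## 3. The upper bound

Call an edge $xy$ *enabled* if $xy\in E_0$, or if $xz$ and $zy$ are occupied for some $z$. Occupied edges are enabled, and open enabled edges are occupied. We will show that a.a.s. **all edges are enabled**. This event is increasing and implies saturation.

A *$q$-sample* contains each edge independently with probability $q$. We open edges in several independent samples. Their union is dominated by a single sample whose density is the sum of their densities. A *$q$-random subset* of a vertex set contains each vertex independently with probability $q$.

A graph $P$ on $S$ is *$c$-linked* if, for all distinct $x,y\in S$, at least $c|S|$ vertices $z\in S$ have $xz,zy\in P$. A set $S$ is *$c$-linked* if its graph of enabled edges is.

Given a graph $\Gamma$ on $S$ and a set $N\subseteq S$, write $s\leadsto_Ns'$ if $s=s'$, or if $\Gamma$ has a directed path from $s$ to $s'$ with all interior vertices in $N$.

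### 3.1 Paths through a random set

**Lemma 9.** *Fix $c,\theta\in(0,1)$. There is $b>0$ such that the following holds as $q\to0$. Let $P$ be a $c$-linked graph on $S$, where $(1+\theta)/(cq^2)\le|S|\le q^{-6}$. Let $\Gamma$ be the intersection of $P$ with a $q$-sample. With probability $1-o(1)$, the graph $\Gamma$ satisfies*
$$\mathbb P_N(s\leadsto_Ns')\ge1-e^{-bq^2|S|}\qquad\text{for all }s,s'\in S,\tag{9}$$
*where $\mathbb P_N$ refers only to the choice of a $q$-random subset $N\subseteq S$.*

*Proof.* Fix $s\ne s'$, and put
$$r=\lceil(1+\theta/2)/(cq)\rceil,\qquad d=\lceil(1+\theta/3)/q\rceil.$$
Consider $r$-sets $W\subseteq S\setminus\{s,s'\}$.

- Call $W$ *typical* if, for all distinct $x,y\in S$, at least $d$ vertices $z\in W$ have $xz,zy\in P$.
- Call $W$ *good* if $\Gamma$ has a path from $s$ to $s'$ whose interior is nonempty and lies in $W$.

By Hoeffding's bound for sampling without replacement, the proportion of atypical sets is at most $q^{-12}e^{-\Omega(1/q)}=o(1)$.

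*Step 1: each typical $W$ is good with probability at least a constant $\beta>0$.* Put $\eta=\theta/20$ and $t=\lfloor\eta/q\rfloor$. We may assume that $\Gamma$ contains independent random subgraphs $\Gamma_1,\Gamma_2$ of $P$, of densities $(1-\eta)q$ and $\eta q$.

Explore $\Gamma_1$ forwards from $s$, inside $W$. Every vertex has at least $d$ out-neighbours in $W$ in the graph $P$. So, until $t$ vertices of $W$ are found, the exploration dominates a branching process with offspring law $\mathrm{Bin}(d-t,(1-\eta)q)$. The mean of this law exceeds $1+\theta/5$. Its survival probability is therefore at least that of a Poisson$(1+\theta/5)$ branching process, say $\beta_0>0$.

The same holds backwards from $s'$. By Harris's inequality, with probability at least $\beta_0^2$ there are $t$-sets $A,B\subseteq W$ such that, in $\Gamma_1$ and through $W$, the vertex $s$ reaches all of $A$ and all of $B$ reaches $s'$.

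If $A$ and $B$ meet, then $W$ is good. Otherwise, for $z\in W\setminus(A\cup B)$, let $i_z$ and $o_z$ count the edges of $P$ from $A$ to $z$ and from $z$ to $B$. Since $W$ is typical,
$$\sum_zi_zo_z\ge t^2(d-2t)\ge t^2/q.$$
Independently for each $z$, the graph $\Gamma_2$ has an edge from $A$ to $z$ and an edge from $z$ to $B$ with probability at least $(\eta q)^2i_zo_z/4$. These probabilities have sum $\Omega(1/q)$, so some $z$ succeeds with probability $1-o(1)$. Take $\beta=\beta_0^2/2$.

*Step 2: many sets are good.* We use Hoeffding's averaging argument for $U$-statistics [6]. Let $\chi(W)$ indicate that $W$ is good or atypical, and let $f$ be the average of $\chi$ over all $r$-sets.

Let $W_1,\dots,W_J$ be uniformly random disjoint $r$-sets, where $J=\lfloor(|S|-2)/r\rfloor\ge1/(2q)$. Given these sets, the variables $\chi(W_i)$ depend on disjoint sets of edges, and each has mean at least $\beta$. Given $\Gamma$, their sum has mean $Jf$. By Jensen's inequality,
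$$\mathbb Ee^{-Jf}\le\mathbb E\prod_{i=1}^Je^{-\chi(W_i)}\le e^{-\beta J/2}.$$
So $\mathbb P(f\le\beta/4)\le e^{-\beta J/4}$. By a union bound, with probability $1-o(1)$ the proportion of good sets is at least $\beta/5$ for every choice of $s\neq s'$. Fix such a $\Gamma$.

*Step 3: amplification.* Let $j=\lfloor cq^2|S|/(1+\theta)\rfloor\ge1$. A $(q/j)$-random subset of $S\setminus\{s,s'\}$ has at least $r$ elements with probability at least $1/2$. It therefore contains a good set with probability at least $\beta/10$.

The set $N$ dominates the union of $j$ independent such subsets, and $j\ge cq^2|S|/4$. This gives (9) with $b=c\beta/40$. ∎

### 3.2 Growth of linked sets

**Lemma 10.** *Fix $c,\theta\in(0,1)$. There are $b',c'>0$ such that the following holds for small $q$. Suppose $S$ is $c$-linked in a given configuration, $T\supseteq S$ is connected, and*
$$cq^2|S|\ge1+\theta,\qquad2|S|\le|T|\le q^{-6}.$$
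*Open an additional independent $(1+2\theta)q$-sample on $T$. Then $U=T\setminus S$ is $c'$-linked with probability at least*
$$\tfrac14\big(1-e^{-b'q^2|S|}\big)^{6|T|}.$$

*Proof.* Use independent samples $\omega_1,\omega_2,\omega_3$ of densities $q,u,u$, where $u=\theta q$. With $b$ from Lemma 9, put
$$b'=\min\{b/2,\theta^2\},\qquad\sigma=1-e^{-b'q^2|S|}\ \ge\ \sigma_0:=1-e^{-b'}.$$
Let $\Gamma$ consist of the previously enabled edges in $S$ that lie in $\omega_1$. All its edges are occupied. With probability at least $1/2$ it satisfies (9), where the failure probability is at most $(1-\sigma)^2$. Fix such a $\Gamma$.

*Step 1: seeds.* Give each $v\in U$ a *predecessor* $\pi(v)$, namely a neighbour in $G_0[T]$ that is closer to $S$. If $\pi(v)\in S$, put $s_v^+=s_v^-=\pi(v)$. Otherwise we look for *seeds* $s_v^\pm\in S$ with
$$vs_v^+,\quad\pi(v)s_v^+,\quad s_v^-v,\quad s_v^-\pi(v)\ \in\omega_2.$$
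Each seed exists with probability at least $1-e^{-u^2|S|}\ge\sigma$. By Harris's inequality, all of them exist with probability at least $\sigma^{2|U|}$. Fix such an $\omega_2$ and a choice of seeds.

*Step 2: spreading.* Let $N_v^\pm=N^\pm_{\omega_1}(v)\cap S$, which are $q$-random subsets of $S$. Define
$$R_v^+=\{s\in S:s_v^+\leadsto_{N_v^+}s\},\qquad R_v^-=\{s\in S:s\leadsto_{N_v^-}s_v^-\}.$$
For each sign, a given $s$ lies outside $R_v^\pm$ with probability at most $(1-\sigma)^2$. By Markov's inequality, $|R_v^\pm|\ge\sigma|S|$ with probability at least $\sigma$.

Let $\mathcal E_v$ be the event that, for both signs, $|R_v^\pm|\ge\sigma|S|$ and $s_w^\pm\in R_v^\pm$ for all $w$ with $\pi(w)=v$. Then $\mathcal E=\bigcap_{v\in U}\mathcal E_v$ is an intersection of at most $4|U|$ increasing events, each of probability at least $\sigma$. So $\mathbb P(\mathcal E)\ge\sigma^{4|U|}$.

We claim that on $\mathcal E$, for every $v\in U$,
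$$vs\text{ is enabled for all }s\in R_v^+,\qquad sv\text{ is enabled for all }s\in R_v^-.\tag{10}$$
We prove the first statement by induction on the distance from $v$ to $S$ in $G_0[T]$. The second is symmetric.

First, $vs_v^+$ is occupied. If $\pi(v)\in S$, it is an initial edge. Otherwise $\pi(v)s_v^+$ is open, and it is enabled by induction, so it is occupied. Since $v\pi(v)\in E_0$, the open edge $vs_v^+$ is occupied too.

Now let $s_v^+=x_0,x_1,\dots,x_j=s$ be a path in $\Gamma$ with interior in $N_v^+$. The open edges $vx_1,\dots,vx_{j-1}$ become occupied in turn, so $vs$ is enabled. This proves (10).

*Step 3: $U$ is linked.* By the *data* of $v\in U$ we mean the states in $\omega_1$ and $\omega_3$ of the edges between $v$ and $S$. The event $\mathcal E_v$ depends only on the data of $v$. So the data of different vertices remain independent given $\mathcal E$. Put
$$A_v=\{s\in R_v^+:vs\in\omega_3\},\qquad B_v=\{s\in R_v^-:sv\in\omega_3\}.$$
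By (10), on $\mathcal E$ an edge $xz$ in $U$ is enabled whenever $A_x\cap B_z\ne\emptyset$.

Fix distinct $x,y\in U$. Given $\mathcal E$, both $A_x$ and $B_y$ have size at least $\sigma u|S|/2$, except with probability $e^{-\Omega(1/q)}$. Fix data of $x$ and $y$ with this property, and let $z\in U\setminus\{x,y\}$.

Without conditioning on $\mathcal E_z$, the event $A_x\cap B_z\ne\emptyset$ has probability at least
$$\big(1-e^{-\sigma u^2|S|/2}\big)\sigma\ \ge\ \rho:=\big(1-e^{-\sigma_0\theta^2/2}\big)\sigma_0.$$
To see this, first find $s\in A_x$ with $sz\in\omega_3$, and then use $\omega_1$ to test whether $s\in R_z^-$. The same bound holds for $A_z\cap B_y\ne\emptyset$.

These two events and $\mathcal E_z$ are increasing in the data of $z$. By Harris's inequality, given $\mathcal E$, both occur with probability at least $\rho^2$, independently over $z$. Chernoff's bound and a union bound over $x,y$ show that, given $\mathcal E$, the set $U$ is $(\rho^2/2)$-linked with probability $1-o(1)$.

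The total probability is at least $\frac12\cdot\sigma^{2|U|}\cdot\sigma^{4|U|}\cdot\frac12$. ∎

### 3.3 From a nucleus to saturation

An *$m$-nucleus* is a connected set $S_0$ of size $m$ containing a vertex $o$ such that $ov$ and $vo$ are open for all other $v\in S_0$. By induction on the distance from $o$ in $G_0[S_0]$, all these edges are occupied. Hence every edge within $S_0$ is enabled.

**Proposition 11.** *Fix $\theta\in(0,1/10)$ and $\zeta>0$. Let $q=\Theta(p_*)$ and $m=\lceil(1+3\theta)q^{-2}\rceil$. Suppose there are $n^{1-o(1)}$ connected sets, called blocks, such that:*

- *each block has at least $q^{-5}$ vertices, and any two share at most one vertex;*
- *in each block, a $\theta q$-sample produces an $m$-nucleus with probability at least $n^{-1+\zeta}$.*

*Then for $p\ge(1+8\theta)q$, a.a.s. all edges are enabled.*

*Proof.* Put $\ell=\log(1/q)$, so that $\ell q^{-2}=\Theta(\log n)$.

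*Step 1: growth inside a block.* Consider the process restricted to one block, and suppose a $\theta q$-sample has produced a nucleus $S_0$. For large $n$, it is $c_0$-linked with $c_0=(1+\theta)/(1+3\theta)$.

Choose connected sets $T_1\subset T_2\subset T_3$ in the block, containing $S_0$, with sizes
$$\lceil\ell^{1/2}q^{-2}\rceil,\qquad\lceil\ell^2q^{-2}\rceil,\qquad\lceil q^{-5}\rceil.$$
Put $S_j=T_j\setminus S_{j-1}$, so that $|S_j|\sim|T_j|$.

Apply Lemma 10 to $(S_{j-1},T_j)$ for $j=1,2,3$, with density parameters $q$, $\theta q$ and $\theta q$ respectively. If all three applications succeed, $S_3$ is $c_3$-linked for a constant $c_3=c_3(\theta)>0$. The three conditional success probabilities are at least
$$\tfrac14e^{-O(\ell^{1/2}q^{-2})},\qquad\tfrac14\exp\big(-O(\ell^2q^{-2}e^{-\Omega(\sqrt\ell)})\big),\qquad\tfrac14\exp\big(-O(q^{-5}e^{-\Omega(\ell^2)})\big).$$
Their product is $e^{-o(\ell q^{-2})}=n^{-o(1)}$. The total density used so far is
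$$\theta q+(1+2\theta)(q+2\theta q)\le(1+6\theta)q.$$

Thus each block succeeds with probability at least $n^{-1+\zeta-o(1)}$. Different blocks share no edges, so they are independent. Hence a.a.s. there is a $c_3$-linked set $S$ with $|S|\sim q^{-5}$. Fix one.

*Step 2: growth to all of $V$.* Open two further $\theta q$-samples $\omega_1,\omega_2$ on $V$. Define $\Gamma$, the seeds and the sets $R_v^\pm$ as in the proof of Lemma 10, now with $T=V$. By Lemma 9, a.a.s. $\Gamma$ satisfies (9) with $\theta q$ in place of $q$.

Given this, the probability that a particular seed is missing, or that a particular $s\in S$ lies outside a particular $R_v^\pm$, is
$$e^{-\Omega(q^{-3})}=o(n^{-3}).$$
So a.a.s. all seeds exist and $R_v^\pm=S$ for every $v\notin S$. The deterministic argument for (10) then shows that all edges between $S$ and $V\setminus S$ are enabled, in both directions.

By the same estimate, a.a.s. all distinct $x,y\notin S$ have an open path $xzy$ with $z\in S$, and all distinct $x,y\in S$ have one with $z\notin S$. The edges of these paths are occupied. So all remaining edges are enabled. ∎

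*Proof of Theorem 1(b).* Choose $\theta\in(0,1/10)$ with $(1+8\theta)(1+2\theta)\le1+\varepsilon$. Let $q=(1+2\theta)p_*$ and $L=\lceil q^{-5}\rceil$.

As in [1], we obtain blocks by splitting a rooted spanning tree of $G_0$. Take a deepest vertex $v$ whose descendant subtree has at least $L$ edges. Each branch below $v$, including its edge to $v$, has at most $L$ edges. So some union of these branches has between $L$ and $2L$ edges. Remove it, keeping $v$, and repeat.

This gives at least $(n-L)/(2L)=n^{1-o(1)}$ edge-disjoint subtrees. Two edge-disjoint subtrees of a tree share at most one vertex, so their vertex sets can serve as blocks.

In a $\theta q$-sample, a fixed connected $m$-subset of a block is a nucleus with probability at least
$$(\theta q)^{\kappa m}=n^{-(1+3\theta)/(1+2\theta)^2+o(1)}.$$
Since $1+3\theta<(1+2\theta)^2$, Proposition 11 applies. ∎

*Proof of Theorem 2.* Let $V=[n]$, and join $i$ and $j$ when $0<|i-j|\le R$, where $R=\lfloor(\log n)^\alpha/2\rfloor$. Fix $\theta\in(0,1/10)$ and let
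$$q=(1+2\theta)\sqrt{1-2\alpha/\kappa}\;p_*.$$
As blocks, take disjoint intervals of $\lceil q^{-5}\rceil$ vertices. Note that $q^{-5}>mR$ for large $n$.

Let $o$ be the first vertex of a block. Starting from $o$, repeatedly move right to the next vertex $v$ such that $ov$ and $vo$ lie in the $\theta q$-sample. Given the past, the next step has length at most $R$ with probability
$$1-(1-(\theta q)^\kappa)^R=(\log n)^{\alpha-\kappa/2+o(1)}.$$
If the first $m-1$ steps all have length at most $R$, the visited vertices form an $m$-nucleus. This has probability $n^{-(1+3\theta)/(1+2\theta)^2+o(1)}$.

Proposition 11 gives $p_c\le(1+8\theta)q$ for large $n$. Since $\theta$ can be arbitrarily small, the theorem follows. ∎

## 4. Two remarks

**The length bound in Theorem 1(a) has the right order.** Let $G_0$ be the path, let $p\ge1/\log n$, and put $j=\lfloor\log n/(2\log\log n)\rfloor$. In an interval of $j+1$ vertices, all edges from the first vertex are open with probability $p^j\ge n^{-1/2}$. In that case they are all occupied. There are $n^{1-o(1)}$ disjoint such intervals, so a.a.s. some edge of length $j$ is occupied.

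**Unequal densities on the path.** Theorem 1.2 of [1] allows different densities $p_{\rm left}$ and $p_{\rm right}$ for leftward and rightward edges. The events used in our proofs are monotone. So its subcritical conclusion (1) holds whenever
$$\max\{p_{\rm left},p_{\rm right}\}\le(1-\varepsilon)\sqrt{\log\log n/\log n},$$
and its saturation conclusion (3) holds whenever
$$\min\{p_{\rm left},p_{\rm right}\}\ge(1+\varepsilon)\sqrt{\log\log n/\log n}.$$
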